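# ROBUST ESTIMATION FOR BIP-ARMA MODELS WITHOUT INVERTIBILITY

Claude

*Autonomous unpublished manuscript*

Muler, Peña and Yohai conjectured that their bounded MM-estimates remain consistent and asymptotically normal when the data follow a bounded innovation propagation (BIP) ARMA model. We disprove the conjecture, using a moving average of order one with normal innovations and their own tuning functions. We then construct an estimate for which the conjectured statement is true. Under an ARMA model it eventually equals the MM-estimate. Under a BIP-ARMA model it is strongly consistent and asymptotically normal at rate $n^{1/2}$, with unknown innovation distribution, no moment condition and no invertibility condition on the residual recursion.

*Key words and phrases.* BIP-ARMA models, minimum distance, outliers, time series.

## 1. Introduction

The bounded MM-estimate (BMM-estimate) of Muler, Peña and Yohai [13] fits both an ARMA model and a BIP-ARMA model and keeps the better fit. The main results of that paper, Theorems 4 and 6, state consistency and asymptotic normality when the ARMA model is true. After Theorem 6, the authors conjecture the same properties when the BIP-ARMA model is true. The later theories of Muma and Zoubir [14] for $\tau$-estimates and of Britos et al. [4] for random fields also concern linear models.

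Two general approaches are available for a nonlinear model of this kind. The first reconstructs the innovations recursively, as in Straumann and Mikosch [15] and Blasques et al. [3]. It requires the recursion to be contracting, and nonlinear ARMA recursions can instead amplify errors; see Chan and Tong [6]. Velasco [16] allows noninvertible linear models, where a two-sided filter still recovers the innovations.

The second approach matches characteristic functions. See Knight and Yu [11] and Alquier, Fermanian and Poignard [1] for parametric models, and Forneron [8] for an unknown shock distribution. To obtain the rate $n^{1/2}$ in this way, one must show that no change in the innovation distribution can imitate a change in the parameters to first order. In a BIP-ARMA model this is a nonlinear deconvolution problem.

In this paper we first show that the conjecture of [13] is false. We then solve the deconvolution problem by using runs of large observations, after which the process has almost forgotten its past. This resembles identification at infinity (Chamberlain [5]), which often gives rates slower than $n^{1/2}$. Here, however, frequency $u$ only needs a run of length proportional to $\log|u|$. The resulting loss is polynomial in $u$ and can be absorbed by a Sobolev norm of negative order. This gives the stability inequality of Lemma 5, which is the main new step. The projection argument that follows it is classical (Millar [12]), as is the robustness of minimum distance estimates (Donoho and Liu [7]).

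Section 2 recalls the models and the BMM-estimates, and Section 3 defines the new estimates. Section 4 states the asymptotic results, Section 5 treats outliers, and Section 6 describes what remains open. All proofs are in the Appendix.

## 2. BIP-ARMA models and BMM-estimates

### 2.1. The models

Let $\phi(z)=1-\sum_{j=1}^p\phi_jz^j$, $\theta(z)=1-\sum_{j=1}^q\theta_jz^j$ and $\theta(z)/\phi(z)=1+\sum_{j\ge1}\lambda_jz^j$. As in [13], fix $\zeta>0$ and let $\mathcal B_0$ be the compact set of $(\phi,\theta)$ for which all roots have modulus at least $1+\zeta$. Fix $r\in((1+\zeta)^{-1/2},1)$. By Cauchy's inequalities,
$$|\lambda_j|+|\nabla\lambda_j|\le Cr^{2j}\quad\text{on }\mathcal B_0.\tag{1}$$

Given a bounded odd function $\eta$, the BIP-ARMA model is
$$y_t=\mu+a_t+\sum_{j\ge1}\lambda_j\,\sigma\eta(a_{t-j}/\sigma),\tag{2}$$
where the $a_t$ are i.i.d. with symmetric distribution $F$. The number $\sigma$ is their M-scale, defined by $E\rho_1(a_t/\sigma)=b$. Here $\rho_1$ is even, continuous and nondecreasing on $[0,\infty)$, with $\rho_1(0)=0$ and $\sup\rho_1=2b\in(0,\infty)$.

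We write $\beta=(\phi,\theta,\mu)$, $\gamma=(\beta,\sigma)$ and $\xi=(\gamma,F)$. The law of (2) on $\mathbb R^{\mathbb Z}$ is $P_\xi$. True values carry the subscript $0$, and $P_0=P_{\xi_0}$.

### 2.2. The BMM-estimate

We need its definition only for $p=0$, $q=1$. The linear and the bounded residuals start at zero and satisfy
$$a_t(\beta)=y_t-\mu+\theta a_{t-1}(\beta),\qquad a_t^b(\beta,\sigma)=y_t-\mu+\theta\sigma\eta\big(a_{t-1}^b(\beta,\sigma)/\sigma\big).$$
Let $\hat\sigma_y$ be a robust scale of the observations. Put $\kappa^2=E\eta^2(\varepsilon)$, where $\varepsilon$ is standard normal, and $\hat\sigma(\theta)=\hat\sigma_y(1+\kappa^2\theta^2)^{-1/2}$.

*Step* 1. Minimize over $\beta$ the sample M-scale of the $a_t(\beta)$, and that of the $a_t^b(\beta,\hat\sigma(\theta))$. Let $s_n^*$ be the smaller minimum.

*Step* 2. Minimize $\sum_t\rho_2(a_t(\beta)/s_n^*)$ and $\sum_t\rho_2(a_t^b(\beta,s_n^*)/s_n^*)$. The BMM-estimate $\hat\beta_M^*$ is the minimizer that gives the smaller value.

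The tuning in [13] is $\rho_2(x)=\int_0^x\eta$, with
$$\eta(x)=\begin{cases}x,&|x|\le2,\\ 0.016x^7-0.312x^5+1.728x^3-1.944x,&2<|x|\le3,\\ 0,&|x|>3,\end{cases}\tag{3}$$
and $\rho_1(x)=\rho_2(x/c)$, where $c\approx0.4$ makes the M-scale of $\varepsilon$ equal to one.

For any orders, $\hat\beta_M$ denotes the ordinary MM-estimate, which uses linear residuals in both steps.

## 3. Minimum distance estimates

### 3.1. Fitting a BIP-ARMA model

Let $K>0$ be such that $\eta$ is constant on $[K,\infty)$. If there is no such number, take $K=1$. Put
$$T=K+1+\sup|\eta|\,\sup_{\mathcal B_0}\sum_j|\lambda_j|,$$
and fix a nonzero $C^\infty$ function $w$ with $0\le w\le1$ and support in $[T,T+1]$.

For integers $m,L\ge0$ and $\omega=(\omega_0,\dots,\omega_L)\in\mathbb R^{L+1}$, put $u_0=r^{-m}\omega_0$ and $u_j=\omega_j$ for $j\ge1$. For a sequence $\mathbf y\in\mathbb R^{\mathbb Z}$ define
$$Z_{\mu,\sigma}(\mathbf y)(m,L,\omega)=\prod_{l=1}^m w\Big(\frac{y_{-l}-\mu}{\sigma}\Big)\exp\Big(\mathrm i\sum_{j=0}^Lu_jy_j\Big).\tag{4}$$
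The coordinates with $m=0$ give the usual characteristic functions. The others examine the observation that follows a run of length $m$, at frequencies of order $r^{-m}$.

Let $\nu=\frac12\delta_0+\frac12N(0,1)$, and give the coordinates with indices $(m,L)$ the measure $r^{4m}2^{-L}\nu^{\otimes(L+1)}$. Let $\mathcal H$ be the resulting $L^2$ space of complex functions, regarded as a real Hilbert space. Then $Z_{\mu,\sigma}$ is a bounded map into $\mathcal H$.

Extend the sample $y_1,\dots,y_n$ by zeros, and let $Q_n$ be the empirical distribution of the sequences $(y_{t+j})_{j\in\mathbb Z}$, $1\le t\le n$. Writing $Pf=\int f\,dP$, define
$$D_n(\xi)=\|(Q_n-P_\xi)Z_{\mu,\sigma}\|.$$
We minimize over the set $\Xi$ of all $\xi$ with $\gamma\in\mathcal B_0\times\mathbb R\times(0,\infty)$, $F$ symmetric and
$$b/2\le\int\rho_1(a/\sigma)\,F(da)\le3b/2.\tag{5}$$
This relaxes the M-scale equation. Formula (2) still defines $P_\xi$.

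The *minimum distance estimate* $\hat\xi_n=(\hat\gamma_n,\hat F_n)$, with $\hat\gamma_n=(\hat\beta_n,\hat\sigma_n)$, is any measurable choice in $\Xi$ such that
$$D_n(\hat\xi_n)\le\inf_\Xi D_n+1/n.$$
Such a choice exists because $D_n$ is continuous and $\Xi$ is separable, with the weak topology for $F$.

### 3.2. Choosing between the two models

Let $D_n^*=\inf_\Xi D_n$, and let $D_n^0$ be the infimum under the restriction $(\phi,\theta)=0$. The *combined estimate* is
$$\tilde\beta_n=\begin{cases}\hat\beta_n,&\text{if }D_n^*\le n^{-1/4}<D_n^0,\\ \hat\beta_M,&\text{otherwise.}\end{cases}$$

## 4. Asymptotic results

Theorem 1 disproves the conjecture. Theorems 2 and 3 concern the minimum distance estimate, and Theorem 4 is the resulting extension of the main theorem of [13].

Let $\mathcal F$ be the class of distributions with finite variance and a positive, symmetric, strictly unimodal density. Its members satisfy all the assumptions of [13] on the innovations.

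**Theorem 1.** *Let $y_t$ follow (2) with $p=0$, $q=1$ and $F_0\in\mathcal F$, and use the tuning (3). Suppose that $\hat\sigma_y\to\tau\in(0,\infty)$ a.s.*

(i) *There is $\theta_1>0$, not depending on $\tau$, with the following property for $0<|\theta_0|<\theta_1$. If*
$$\tau^2=\sigma_0^2(1+\kappa^2\theta_0^2),\tag{6}$$
*then $\hat\beta_M^*\to\beta_0$ a.s. Otherwise $\liminf_n|\hat\beta_M^*-\beta_0|>0$ a.s.*

(ii) *If $F_0$ is normal and $\hat\sigma_y$ is the normalized MAD, or the M-scale based on $\rho_1$ about the median, then (6) fails for all small $\theta_0\ne0$.*

(iii) *Let $\tau$ be the value, at the marginal law of $y_t$, of the standard deviation or of any positive functional that is weakly continuous at the members of $\mathcal F$. Then there is $F_0\in\mathcal F$ such that, with $\mu_0=0$, (6) fails for all small $\theta_0\ne0$.*

For the positive results, consider the following assumptions.

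**A1.** The function $\eta$ is odd, continuous and not identically zero, and it has a finite limit $\eta_\infty$ at $+\infty$.

**A2.** The function $\eta$ is constant on $[K,\infty)$. There is a finite set of break points, including $\pm K$, such that $\eta$ is $C^\infty$ on each closed interval between consecutive ones.

**A3.** The point $(\phi_0,\theta_0)$ is nonzero and interior to $\mathcal B_0$. The two polynomials have no common root, and either $\deg\phi_0=p$ or $\deg\theta_0=q$.

**A4.** The distribution $F_0$ is symmetric, has no atoms and has support $\mathbb R$.

The function (3) and the Huber, Hampel and bisquare functions satisfy A1 and A2. Assumption A3 consists of the usual identifiability and interior point conditions, with white noise excluded. Assumption A4 is weaker than P3 and P4 of [13], which require a symmetric, strictly unimodal density with unbounded support.

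**Theorem 2.** *If $y_t$ follows (2) and A1, A3 and A4 hold, then almost surely $\hat\gamma_n\to\gamma_0$ and $\hat F_n\to F_0$ weakly.*

**Theorem 3.** *If $y_t$ follows (2) and A1–A4 hold, then*
$$n^{1/2}(\hat\gamma_n-\gamma_0)\to_DN(0,\Sigma),$$
*where $\Sigma$ is the positive definite matrix defined in (17).*

**Theorem 4.** *Assume A1 and A2.*

(i) *Let $y_t$ be a stationary invertible ARMA process, possibly white noise. Suppose that $E\log^+|a_t|<\infty$ and that $a_t$ has a symmetric density with unbounded support. Then almost surely $\tilde\beta_n=\hat\beta_M$ for all large $n$.*

(ii) *Let $y_t$ follow (2), with A3 and A4. Then almost surely $\tilde\beta_n=\hat\beta_n$ for all large $n$. Hence $\tilde\beta_n$ is strongly consistent, and $n^{1/2}(\tilde\beta_n-\beta_0)$ has a centered nonsingular normal limit.*

**Remark 1.** By part (i), nothing is lost asymptotically under an ARMA model. The combined estimate has the limit law of the MM-estimate, which is the law that Theorems 5 and 6 of [13] give for the MM- and BMM-estimates.

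**Remark 2.** Assumption A3 does not make the bounded residual recursion stable. For $p=q=1$, that recursion multiplies a small error at each step by $\phi+(\theta-\phi)\eta'(a_t/\sigma)$. With (3) and normal innovations, the mean logarithm of the modulus of this factor tends to $E\log|2\eta'(\varepsilon)-1|$ as $(\phi,\theta)\to(-1,1)$. Numerical integration gives about $0.03$, so errors grow there. Theorem 3 covers these models too.

**Remark 3.** Confidence intervals do not require an estimate of $\Sigma$. Split the sample into a fixed number $J\ge2$ of equal blocks. By (16) and the martingale central limit theorem, the $J$ block estimates are asymptotically independent and identically normal. The Student interval with $J-1$ degrees of freedom is therefore asymptotically exact for each component; compare Ibragimov and Müller [10].

## 5. Robustness properties

We now allow observations to be replaced by arbitrary values. Both the positions and the values may depend on the whole sample.

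**Theorem 5.** *Under the assumptions of Theorem 3 there are constants $\alpha_0,C>0$ and random variables $R_n$, depending only on the clean data, such that $R_n=O_P(n^{-1/2})$, $R_n\to0$ a.s., and the following holds. Almost surely, for all large $n$, every replacement of $k\le\alpha_0n$ observations leaves*
$$|\hat\gamma_n-\gamma_0|\le R_n+Ck/n.$$
*If $k=o(n^{1/2})$, the conclusion of Theorem 3 is unchanged.*

Thus a small fraction $\alpha$ of additive, replacement or patchy outliers causes an asymptotic bias of at most $C\alpha$. The theorem concerns $\hat\gamma_n$, not the selection rule of Section 3.2.

## 6. Concluding remarks

The BMM-estimate can be inconsistent under the model that defines its residuals. Nevertheless, the parameters of that model can be estimated robustly at rate $n^{1/2}$, whether or not the residual recursion is stable.

Three matters remain open. We do not claim that $\hat\beta_n$ is efficient, and $\Sigma$ may be very large when large observations are rare. We have not studied the computation of $\hat\xi_n$. Finally, for functions $\eta$ that satisfy A1 but not A2, we prove only consistency.

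## APPENDIX

The letter $C$ denotes constants that may depend on the true model and the tuning, but not on $n$, $m$, $L$ or $\omega$. We put $|\omega|=\max_j|\omega_j|$.

**Proof of Theorem 1.** By equivariance take $\mu_0=0$ and $\sigma_0=1$. Put $\eta_\sigma(x)=\sigma\eta(x/\sigma)$.

We first find the limits of the objective functions. For $(\beta,\sigma)$ in a compact set, $a_t^b-y_t$ is bounded. A large enough $|y_t|$ therefore makes $\eta(a_t^b/\sigma)=0$ for all these parameters at once, and the recursion restarts. After the first such time, the residuals equal a stationary ergodic sequence of continuous functions of the parameters. The linear residuals approach such a sequence geometrically.

In both cases the stationary residual is $a_t+\Delta_t$, where $\Delta_t$ depends only on earlier innovations and
$$\Delta_{t+1}=-\mu+\theta\eta_\sigma(a_t+\Delta_t)-\theta_0\eta(a_t).\tag{7}$$
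In the linear case the identity replaces $\eta_\sigma$. By the uniform ergodic theorem, the averages of $\rho_j(\text{residual}/s)$ converge a.s. to $E\rho_j((a_t+\Delta_t)/s)$, uniformly on compact sets of $(\beta,\sigma,s)$.

For bounded $\sigma$, both residuals have modulus at least $|\mu|/C-Y_t$, with $Y_t$ a finite stationary ergodic sequence free of the parameters. For large $|\mu|$ and bounded $s$, the averages are thus eventually close to $\sup\rho_j$. Taking $\beta=0$ in Step 1 gives $\limsup s_n^*\le\bar s$, where $\bar s$ is the M-scale of $y_t$. So $\mu$ can be confined to a compact set in both steps. Note that $\bar s\to1$ as $\theta_0\to0$.

By strict unimodality, $E\rho_j((a_t+x)/s)$ has its unique minimum at $x=0$. Each limit therefore exceeds $E\rho_j(a_t/s)$ unless $\Delta_t=0$ a.s. By (7), this never happens in the linear case. In the bounded case it happens exactly when $(\theta,\mu,\sigma)=(\theta_0,0,1)$.

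(i) If (6) holds, then $\hat\sigma(\theta_0)\to1$. The preceding facts give $s_n^*\to1$ and then $\hat\beta_M^*\to\beta_0$.

If (6) fails, they give $\liminf s_n^*>1$ by compactness. Suppose that $\hat\beta_M^*\to\beta_0$ along a subsequence. Along a further subsequence, the same type of residual is always chosen and $s_n^*\to s\in(1,\bar s]$. Then $\beta_0$ minimizes $Eh_s(\Delta_t)$ for that type, where $h_s(x)=E\rho_2((a_t+x)/s)$ and $\sigma=s$.

Write $h_s'(x)=xf_s(x)$. The function $f$ is bounded and jointly continuous for $s\ge1$. Integration by parts and unimodality give $f_1(0)=E\eta'(a_t)>0$. The first-order condition at $\beta_0$ is
$$A:=E\{f_s(\Delta_t)\Delta_t\,\partial_\theta\Delta_t\}=0.$$
We show that it fails when $\theta_0\ne0$ and $s-1>0$ are small.

In the bounded case, (7) is a contraction for small $\theta$, and $|\Delta_t|\le C|\theta_0|(s-1)$ at $\beta_0$. As $(\theta_0,s)\to(0,1)$ we have, uniformly in the innovations,
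$$\frac{\Delta_{t+1}}{\theta_0(s-1)}\to\eta(a_t)-a_t\eta'(a_t),\qquad\partial_\theta\Delta_{t+1}\to\eta(a_t).$$
Hence
$$\frac A{\theta_0(s-1)}\to E\eta'(a_t)\;E\big[\eta(a_t)\{\eta(a_t)-a_t\eta'(a_t)\}\big].$$
This limit is positive, because $(\eta(x)/x)'=0.096x(x^2-4)(x^2-9)<0$ on $(2,3)$.

In the linear case, $\Delta_{t+1}/\theta_0\to a_t-\eta(a_t)$ and $\partial_\theta\Delta_{t+1}\to a_t$ in $L^2$. Hence
$$A/\theta_0\to E\eta'(a_t)\,E[a_t\{a_t-\eta(a_t)\}]>0.$$
This proves (i).

(ii) Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let $\sigma_y^2=1+\kappa^2\theta_0^2$. The variables $\eta(\varepsilon)$ and $\kappa\varepsilon$ are symmetric and have the same variance. Taylor's formula gives, uniformly in $x$,
$$\begin{aligned}P(y_t\le x)-\Phi(x/\sigma_y)&=E\Phi(x+\theta_0\eta(\varepsilon))-E\Phi(x+\theta_0\kappa\varepsilon)\\&=\frac{k_4\theta_0^4}{24}(3x-x^3)\varphi(x)+O(\theta_0^6),\end{aligned}$$
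where $k_4=E\eta^4(\varepsilon)-3\kappa^4$.

We have $E[\varepsilon^2;|\varepsilon|\le2]>0.73$ and $E[\varepsilon^4;|\varepsilon|\le2]<1.36$. Also $\eta^2<4.3$, the maximum being at $x^2=4.5$. With $B=E[\eta^2(\varepsilon);|\varepsilon|>2]$, it follows that
$$E\eta^4(\varepsilon)<1.36+4.3B<3(0.73+B)^2<3\kappa^4.$$
So $k_4<0$, and the leading term above is negative on $(0,\sqrt3)$.

Now $\Phi^{-1}(3/4)<\sqrt3$, and $\rho_1$ is constant beyond $3c<\sqrt3$. Evaluate the expansion at $\sigma_yx$, and either take $x=\Phi^{-1}(3/4)$ or integrate over $x>0$ with respect to $d\rho_1(x)$. For both scales this gives $\tau>\sigma_y$ when $\theta_0\ne0$ is small.

(iii) As $\theta_0\to0$, $\tau$ tends to the value of the functional at $F_0$. If this value differs from the M-scale for some $F_0\in\mathcal F$, that distribution proves the claim.

Otherwise the functional equals the M-scale on $\mathcal F$. Take normal innovations. The log-density of $y_t$ has second derivative $-1+\operatorname{var}(\theta_0\eta(a_{t-1})\mid y_t)$, which is negative for small $\theta_0$. The law of $y_t$ then belongs to $\mathcal F$, and (ii) applies. $\square$

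For the rest of the Appendix put
$$g(a)=\eta(a/\sigma)-\eta_\infty,\qquad c_j=\sigma\lambda_j,\qquad\mu^*=\mu+\eta_\infty\sum_jc_j.$$
Then (2) reads $y_t=\mu^*+a_t+\sum_jc_jg(a_{t-j})$. We also use the process *started from rest*,
$$y_j^\circ=\mu^*+a_j+\sum_{k=1}^jc_kg(a_{j-k}),\qquad j\ge0.\tag{8}$$
For $j\ge1$, the variable $y_j^\circ-c_jg(a_0)$ is independent of $a_0$ and has the law of $y_{j-1}^\circ$.

**Lemma 1.** *Assume A1.*

(i) *If $\xi_n\in\Xi$, $P_{\xi_n}\to P$ weakly and the marginal of $P$ has no atoms, then a subsequence of $\xi_n$ converges to some $\xi\in\Xi$ with $P_\xi=P$.*

(ii) *Under A3 and A4, $P_\xi=P_0$ implies $\xi=\xi_0$.*

**Proof.** (i) Under $P_\xi$, the variable $y_t$ is symmetric about $\mu$, and $P(|a_t|>x)\le2P(|y_t-\mu|>x)$. So $\mu_n$ is bounded and $F_n$ is tight. The lower bound in (5) then shows that $\sigma_n$ is bounded.

Suppose that $\sigma_n\to0$ along a subsequence. Then $y_t-\mu_n-a_t\to0$ uniformly, so the limit points of $F_n$ have no atoms. The integral in (5) would tend to $2b$, which is impossible. Hence a subsequence converges in $\Xi$. The map $\xi\mapsto P_\xi$ is continuous by (1).

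(ii) The event $\{y_{-1}>m,\dots,y_{-m}>m\}$ has positive probability and is independent of $a_0,a_1,\dots$. On it, $a_{-l}>m-C$ for $1\le l\le m$. As $m\to\infty$, the conditional law of $(y_j)_{j\ge0}$ therefore converges to that of (8). So (8) has the same law under $\xi$ and $\xi_0$.

The law of $y_0^\circ$ determines $\mu^*$ and $F$, by symmetry. The conditional law of $y_j^\circ$ given $y_0^\circ$ then determines $c_jg$ almost everywhere, and so everywhere by A4. Subtracting the value at zero gives
$$c_j\eta(a/\sigma)=c_{0j}\eta(a/\sigma_0)\quad\text{for all }a\text{ and }j.$$
Choose $j$ with $c_{0j}\ne0$. Taking suprema gives $|c_j|=|c_{0j}|$, so $|\eta|$ is invariant under dilation by $\sigma/\sigma_0$. As $\eta$ is continuous, nonzero and vanishes at $0$, we get $\sigma=\sigma_0$. All the $\lambda_j$, and then $\mu$, agree as well. By A3, $(\phi,\theta)=(\phi_0,\theta_0)$. $\square$

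**Proof of Theorem 2.** By the ergodic theorem, $Q_n\to P_0$ weakly a.s. The rest of the argument is deterministic. Dominated convergence gives $D_n(\xi_0)\to0$, and hence $D_n(\hat\xi_n)\to0$.

Let $\xi_n$ be any sequence with $D_n(\xi_n)\to0$. The coordinates with $m=0$ show that the finite-dimensional characteristic functions of $P_{\xi_n}$ converge to those of $P_0$ in Gaussian $L^2$. By the continuity theorem and stationarity, $P_{\xi_n}\to P_0$. Lemma 1 gives $\xi_n\to\xi_0$. $\square$

The next six lemmas lead to Theorem 3. Lemmas 2–6 assume A1–A4.

Put $Z=Z_{\mu_0,\sigma_0}$, $\Lambda(\xi)=P_\xi Z$ and $w_0(y)=w((y-\mu_0)/\sigma_0)$. Define
$$W(x)=\int w_0(\mu^*+a+x)\,F(da).$$
At $\xi_0$ this function is positive everywhere, by A4. Fix an integer $N\ge3$ such that, at $\xi_0$,
$$r^{2N-5}<W(0)^2.\tag{9}$$
The estimate does not depend on $N$.

For a finite complex measure $M$ with Fourier transform $\hat M$, let
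$$|M|_N^2=\int|\hat M(u)|^2(1+u^2)^{-N}du.$$
Up to a constant, this is the dual of the Sobolev norm of order $N$. Consequently $|fM|_N\le C\|f\|_{C^N}|M|_N$. Also $|\int f\,dM|\le C\|f\|_{C^N}|M|_N$ for $f$ supported in an interval of fixed length.

Let $\mathcal M$ be the space of finite symmetric signed measures of total mass zero. With $g$ evaluated at $\sigma_0$, define for $H\in\mathcal M$
$$\|H\|_N=\sup\{|\Psi(g)H|_N:\ \|\Psi\|_{C^N}\le1\},$$
where $\Psi$ runs over smooth functions on the compact interval $g(\mathbb R)$. In particular, $|H|_N\le\|H\|_N$. The following lemma handles the break points of $\eta$.

**Lemma 2.** *For $H\in\mathcal M$ and each fixed $v_0>0$,*

(i) $\displaystyle\|H\|_N^2\le C|H|_N^2+C\int_{|v|\le v_0}|e^{\mathrm ivg}H|_N^2\,dv$;

(ii) $\displaystyle\Big|\int\Psi(g)\,dH\Big|\le C\|H\|_N\max_{1\le l\le N}\sup|\Psi^{(l)}|$.

**Proof.** (i) Let $S$ be the finite set of values of $g$ at its break points. The functions $v\mapsto(\mathrm iv)^le^{\mathrm ivx}$, for $x\in S$ and $0\le l\le N$, are linearly independent in $L^2[-v_0,v_0]$.

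Given $\|\Psi\|_{C^N}\le1$, we can therefore find $h$ with $\|h\|_2\le C$ such that
$$\Psi_1(x)=\int_{|v|\le v_0}h(v)e^{\mathrm ivx}dv$$
agrees with $\Psi$ to order $N$ on $S$. All one-sided derivatives of $f=(\Psi-\Psi_1)\circ g$ up to order $N$ vanish at the break points. Hence $f\in C^N$ and $\|f\|_{C^N}\le C$. The claim follows from
$$\Psi(g)H=fH+\int_{|v|\le v_0}h(v)e^{\mathrm ivg}H\,dv.$$

(ii) We have $g(-a)=-g(a)-2\eta_\infty$. Since $H$ is symmetric and has mass zero, we may replace $\Psi$ by $\Psi_2-\Psi_2(0)$, where
$$\Psi_2(x)=\{\Psi(x)+\Psi(-x-2\eta_\infty)\}/2.$$
The new integrand vanishes outside $[-K\sigma_0,K\sigma_0]$. Integrate a fixed smooth cutoff, equal to one on that interval, against the measure $\{\Psi_2(g)-\Psi_2(0)\}H$. $\square$

We next factorize $\Lambda$. For $\gamma$ near $\gamma_0$, the choice of $T$ ensures that $w_0(y_t)\ne0$ implies $g(a_t)=0$. Fix $(m,L,\omega)$ and put
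$$g_k=g(a_{-m-k}),\qquad x_l=\sum_{k\ge1}c_{l+k}g_k,\qquad G=\prod_{l=0}^{m-1}W(x_l),\qquad X=\sum_{j=0}^Lu_jx_{m+j}.$$
By induction along the run, the product in (4) equals $\prod_{l<m}w_0(\mu^*+a_{l-m}+x_l)$. Where it is nonzero, $y_j=y_j^\circ+x_{m+j}$ for $j\ge0$. Therefore
$$\Lambda=UV,\qquad U=E(Ge^{\mathrm iX}),\qquad V=E\exp\Big(\mathrm i\sum_ju_jy_j^\circ\Big).\tag{10}$$
With $\Gamma_F(u,v)=\int e^{\mathrm iua+\mathrm ivg(a)}F(da)$ and $v_j=\sum_{k=1}^{L-j}c_ku_{j+k}$, we have
$$V=e^{\mathrm i\mu^*\sum_ju_j}\prod_{j=0}^L\Gamma_F(u_j,v_j).\tag{11}$$
Let $\pi_m=EG$, which is the coordinate $(m,0,0)$ of $\Lambda$.

For a direction $\delta=(\dot\gamma,H)\in\mathbb R^{p+q+2}\times\mathcal M$, put $\|\delta\|=|\dot\gamma|+\|H\|_N$. A dot denotes the derivative at $\xi_0$ in this direction. The derivative in $H$ is obtained by replacing the law of one innovation by $H$ and summing over the innovations. The derivative in $\sigma$ exists because $g(a)$ is Lipschitz in $\sigma$ near $\sigma_0$, uniformly in $a$, and is differentiable at $\sigma_0$ for $F_0$-almost every $a$.

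**Lemma 3.** (i) *For $\gamma=\gamma_0$ and $H=F-F_0$, the derivatives of $U$ of orders $j=1,2$ along the segment from $F_0$ to $F$ are bounded by*
$$C\{(m+1)(1+|\omega|)^N\|H\|_N\}^j.$$

(ii) *At $\xi_0$ we have $\pi_m\ge W(0)^m/C$ and, for $|\omega|\le1$,*
$$|U-\pi_m|\le Cr^m\pi_m,\qquad|\dot U-\dot\pi_m|\le C(m+1)r^m\pi_m\|\delta\|.$$

**Proof.** By (1),
$$|x_l|\le Cr^{2l},\quad\Big|\frac{\partial x_l}{\partial g_k}\Big|\le Cr^{2l+2k},\quad|X|\le Cr^m|\omega|,\quad\Big|\frac{\partial X}{\partial g_k}\Big|\le Cr^{m+2k}|\omega|.\tag{12}$$

(i) We have $0\le W\le1$, and each derivative of $W$ is bounded uniformly in $F$. Using $H$ for one of the $m$ innovations in the run replaces a factor $W$ by
$$W_H(x)=\int w_0(\mu^*+a+x)\,H(da).$$
This function and each of its derivatives are bounded by $C|H|_N$.

When $H$ is used for $a_{-m-k}$, we apply Lemma 2(ii). By (12), the derivatives of $Ge^{\mathrm iX}$ in $g_k$ of orders $1,\dots,N$ are at most $Cr^{2k}(1+|\omega|)^N$.

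The second derivative involves two distinct innovations, and we apply these bounds in each of them. The mixed derivatives in $g_k$ and $g_{k'}$, of orders $1,\dots,N$ in each, are at most $Cr^{2k+2k'}(1+|\omega|)^{2N}$. All the series converge uniformly, which justifies termwise differentiation and proves (i).

(ii) At $\xi_0$, $\log W$ is smooth on the compact range of the $x_l$. By (12), $G/W(0)^m$ is bounded above and away from zero, and so is $G/\pi_m$.

The derivatives of $G$ in $g_k$ of orders $1,\dots,N$ are at most $Cr^{2k}G$. Its derivative in $\gamma$ is at most $C(m+1)G$. Replacing one factor by $W_H$ gives at most $C|H|_NG$.

The function $e^{\mathrm iX}-1$ and its derivative in $\gamma$ are at most $Cr^m$. Its derivatives in $g_k$ of orders $1,\dots,N$ are at most $Cr^{m+2k}$. Apply the product rule and Lemma 2(ii) to $U-\pi_m=E\{G(e^{\mathrm iX}-1)\}$. $\square$

The next lemma shows that the process started from rest determines $\xi$ stably. Let $V_0(u)=Ee^{\mathrm iuy_0^\circ}$ and $V_j(u,v)=Ee^{\mathrm iuy_0^\circ+\mathrm ivy_j^\circ}$, and put
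$$\mathcal E^2=\int\frac{|\dot V_0(u)|^2}{(1+u^2)^N}du+\sum_{j=1}^{p+q}\int_{-1}^1\Big\{|\dot V_j(0,v)|^2+\int\frac{|\dot V_j(u,v)|^2}{(1+u^2)^N}du\Big\}dv.$$

**Lemma 4.** $\|\delta\|\le C\mathcal E$.

**Proof.** We have $e^{-\mathrm i\mu^*u}\dot V_0(u)=\hat H(u)+\mathrm iu\dot\mu^*\hat F_0(u)$, and both transforms are real. Thus
$$|H|_N+|\dot\mu^*|\le C\mathcal E.$$

Let $\chi_j$ be the characteristic function of $y_j^\circ$, so that $\chi_0=V_0$ and $\chi_j=V_j(0,\cdot)$ for $j\ge1$. By the observation after (8),
$$V_j(u,v)=e^{\mathrm i\mu^*u}\,\Gamma_F(u,c_jv)\,\chi_{j-1}(v).$$
Choose $v_1\in(0,1]$ such that $|\chi_{j-1}(v)|\ge1/2$ for $|v|\le v_1$ and $j\le p+q$. Differentiating the last identity and using the bound on $\dot\mu^*$, we obtain
$$\int_{|v|\le v_1}\big|e^{\mathrm ic_jvg}(H+\mathrm ivh_jF_0)\big|_N^2\,dv\le C\mathcal E^2,\qquad h_j=\dot c_jg+c_j\dot\sigma\,\partial_\sigma g.\tag{13}$$

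Let $f$ be smooth, with compact support avoiding the break points of $g$. Integrate the smooth function $fe^{-\mathrm ic_jvg}$ against the measure in (13). Since $|\int f\,dH|\le C\mathcal E$, we get $|\int fh_j\,dF_0|\le C\mathcal E$.

The functions $g$ and $\partial_\sigma g=-ag'(a)/\sigma$ are linearly independent. Otherwise $g$ would be a multiple of a power of $a$ on each piece of $(0,\infty)$. Being continuous and zero for large $a$, it would vanish on $[0,\infty)$, forcing $\eta\equiv0$.

By A4 we can thus choose two functions $f$ whose integrals against $gF_0$ and $(\partial_\sigma g)F_0$ form a nonsingular matrix. Hence
$$|\dot c_j|+|c_j\dot\sigma|\le C\mathcal E,\qquad1\le j\le p+q.$$
Since $\theta_0-\phi_0$ is a nonzero polynomial, $c_j\ne0$ for at least one of these $j$. So $\dot\sigma$ and $\dot\lambda_1,\dots,\dot\lambda_{p+q}$ are bounded by $C\mathcal E$.

The map $(\dot\phi,\dot\theta)\mapsto(\dot\lambda_1,\dots,\dot\lambda_{p+q})$ is injective. Indeed, if the image is zero, then $\dot\theta\phi_0-\theta_0\dot\phi$ has degree at most $p+q$ and vanishes to order $p+q+1$ at the origin, so it is zero. By coprimality, $\dot\phi=h\phi_0$ and $\dot\theta=h\theta_0$ for a polynomial $h$ with $h(0)=0$. The degree condition in A3 gives $h=0$. Together with the bound on $\dot\mu^*$, this yields $|\dot\gamma|\le C\mathcal E$.

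Now $\sup|h_j|\le C\mathcal E$, so (13) also holds without the term $\mathrm ivh_jF_0$. Taking $j$ with $c_j\ne0$ and applying Lemma 2(i) gives $\|H\|_N\le C\mathcal E$. $\square$

We can now transfer this inequality to the observed process. Write $\dot\Lambda\delta$ for the derivative of $\Lambda$ in the direction $\delta$.

**Lemma 5.** $\|\delta\|\le C\|\dot\Lambda\delta\|$ *for all* $\delta$.

**Proof.** By (10),
$$U\dot V=\dot\Lambda\delta-\dot\pi_mV-(\dot U-\dot\pi_m)V.$$
For $|\omega|\le1$ and all large $m$, Lemma 3(ii) gives $|U|\ge\pi_m/2$ and
$$|\dot V|\le CW(0)^{-m}\big(|\dot\Lambda\delta|+|\dot\pi_m|\big)+C(m+1)r^m\|\delta\|.\tag{14}$$
The function $V_j(u,v)$ corresponds to $L=j$ and $\omega=(r^mu,0,\dots,0,v)$, and $V_0(u)$ corresponds to $L=0$. The measure defining $\mathcal H$ charges these sets, including their parts with $u=0$, because $\nu$ has an atom at zero.

Fix a large $m_0$. In the integrals defining $\mathcal E$, use (14) with $m=m_0$ when $|u|\le r^{-m_0}$. Use it with $m>m_0$ when $r^{-m+1}<|u|\le r^{-m}$.

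On the $m$th region, the unweighted integrals of $|\dot\Lambda\delta|^2$ and $|\dot\pi_m|^2$ are at most $Cr^{-5m}\|\dot\Lambda\delta\|^2$. For $m>m_0$, the weight $(1+u^2)^{-N}$ is at most $Cr^{2Nm}$. By (9), the series $\sum_mr^{(2N-5)m}W(0)^{-2m}$ converges. Hence
$$\mathcal E\le C(m_0)\|\dot\Lambda\delta\|+C\sup_{m\ge m_0}(m+1)r^m\,\|\delta\|,$$
where the second constant does not depend on $m_0$. Apply Lemma 4 and take $m_0$ large enough to absorb the last term. $\square$

**Lemma 6.** *Let $Q\to P_0$ weakly and $\xi\to\xi_0$, and put $\delta=(\gamma-\gamma_0,F-F_0)$. Then, in $\mathcal H$,*
$$(Q-P_\xi)Z_{\mu,\sigma}=(Q-P_0)Z-\dot\Lambda\delta+o(\|\delta\|).$$

**Proof.** We change in turn the subscripts of $Z$, the parameter $\gamma$ and the distribution $F$.

The first two derivatives of each coordinate of $Z_{\mu,\sigma}$ in $(\mu,\sigma)$ are continuous in $\mathbf y$ and bounded by $C(m+1)^2$. Both $Q$ and $P_\xi$ tend to $P_0$. Taylor's formula and dominated convergence give
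$$(Q-P_\xi)(Z_{\mu,\sigma}-Z)=o(|\gamma-\gamma_0|).$$

Next, realize the innovations by quantile transforms, so that they converge a.s. as $F\to F_0$. Almost surely no limiting $a_t/\sigma_0$ is a break point. Each $y_t$ is Lipschitz in $\gamma$, uniformly in the innovations. The difference quotients of $Z$ are therefore bounded by $C(m+\sum_j|u_j|)$, which belongs to $\mathcal H$. Dominated convergence gives
$$\Lambda(\gamma,F)-\Lambda(\gamma_0,F)=\dot\Lambda(\gamma-\gamma_0,0)+o(|\gamma-\gamma_0|).$$

Finally fix $\gamma=\gamma_0$ and let $H=F-F_0$. By Lemma 2(i) and dominated convergence, $\|H\|_N\to0$. Also $V(F)\to V(F_0)$ pointwise and boundedly. Lemma 3(i) thus gives
$$\{U(F)-U(F_0)\}V(F)=\dot U\,V(F_0)+o(\|H\|_N)\quad\text{in }\mathcal H.$$
It remains to linearize $V$. Its factors in (11) lie in the unit disc, so
$$|V(F)-V(F_0)-\dot V|\le\sum_{0\le j<l\le L}|\Gamma_H(u_j,v_j)|\,|\Gamma_H(u_l,v_l)|.$$
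The function $\Gamma_H$ is bounded and tends to zero locally uniformly. The first factor is therefore at most $o(1)\,r^{-m}(1+|\omega|)$, uniformly in all indices.

In the second factor $l\ge1$, so $u_l=\omega_l$, and $v_l$ does not involve $\omega_l$. Using the definition of $\|H\|_N$ for the normal part of $\nu$, and Lemma 2(ii) for its atom, we get
$$\int(1+\omega_l^2)|\Gamma_H(\omega_l,v_l)|^2\,\nu(d\omega_l)\le C(1+|v_l|)^{2N}\|H\|_N^2.$$
After integration in the other variables, the squared norm of the remainder is at most
$$o(1)\|H\|_N^2\sum_{m,L}r^{2m}2^{-L}(L+1)^C.$$
The series converges. $\square$

The last lemma uses the martingale approximation of Gordin [9].

**Lemma 7.** *Let the data have law $P_0=P_{\xi_0}$ for any $\xi_0\in\Xi$, and put $z_n=(Q_n-P_0)Z$. There are bounded stationary ergodic martingale differences $d_s\in\mathcal H$ such that*
$$\Big\|z_n-\frac1n\sum_{s=1}^nd_s\Big\|\le\frac Cn\quad a.s.$$
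*Consequently $n^{1/2}z_n$ has a centered Gaussian limit in $\mathcal H$, and $\|z_n\|=o(n^{-1/4})$ a.s. Replacing $k$ observations changes $z_n$ by at most $Ck/n$.*

**Proof.** An observation enters at most $m+L+1$ terms of a coordinate of $Q_nZ$, which proves the last claim. Likewise, the extension by zeros has effect at most $C/n$. Up to this error, $z_n$ is the mean of the stationary variables $Y_t=Z((y_{t+j})_j)-P_0Z$.

Consider the effect on $Y_t$ of changing $a_s$. The coordinates with $\max(m,L)\ge|t-s|/2$ have exponentially small total measure. By (1), the others change by at most $Cr^{|t-s|}(m+\sum_j|u_j|)$. Hence, for some $\varrho<1$,
$$Y_{t,s}=E(Y_t\mid a_j,\,j\le s)-E(Y_t\mid a_j,\,j<s)$$
has norm at most $C\varrho^{|t-s|}$. Since $Y_t=\sum_sY_{t,s}$, the variables $d_s=\sum_tY_{t,s}$ give the stated approximation.

The central limit theorem for square integrable stationary ergodic martingale differences [2] applies to every finite-dimensional projection. The remaining part of $n^{-1/2}\sum d_s$ has the same second moment as the remaining part of $d_0$, which can be made arbitrarily small. This proves the Gaussian limit. Finally, $\sum_ss^{-3/4}d_s$ is an $L^2$-bounded martingale, and Kronecker's lemma gives the almost sure rate. $\square$

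**Proof of Theorems 3 and 5.** Let $\hat\delta=(\hat\gamma_n-\gamma_0,\hat F_n-F_0)$. Consider any sequence of samples with $Q_n\to P_0$. The proof of Theorem 2 gives $\hat\xi_n\to\xi_0$. Since $D_n(\hat\xi_n)\le\|z_n\|+1/n$, Lemma 6 gives
$$\|\dot\Lambda\hat\delta\|\le2\|z_n\|+1/n+o(\|\hat\delta\|).$$
By Lemma 5, for all large $n$,
$$\|\hat\delta\|\le C(\|z_n\|+1/n).\tag{15}$$
The constant does not depend on the sequence. Hence (15) holds whenever $n$ is large and $Q_n$ lies in a suitable fixed weak neighborhood of $P_0$.

Such a neighborhood contains one defined by finitely many bounded continuous functions of finitely many coordinates. If $\alpha_0$ is small, then almost surely it eventually contains $Q_n$ for every replacement of at most $\alpha_0n$ observations. With Lemma 7, this proves the bound in Theorem 5.

For the limit law, suppose that $o(n^{1/2})$ observations, possibly none, are replaced. Let $\mathcal T$ be the closure of the range of $\dot\Lambda$, and let $\Pi$ be the orthogonal projection onto $\mathcal T$. By Lemma 5, there is a bounded linear map $\ell$ on $\mathcal T$ with $\ell(\dot\Lambda(\dot\gamma,H))=\dot\gamma$.

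The directions with $H=fF_0$ and $f$ bounded have dense image in $\mathcal T$. To see this, take finite symmetric partitions of $\mathbb R$ into intervals, becoming arbitrarily fine on compact sets. Given $H$, put $f=H(J)/F_0(J)$ on each interval $J$. The measures $fF_0$ converge weakly to $H$ and have bounded total variation. By (10)–(12), each coordinate of $\dot\Lambda(0,H)$ is the $H$-integral of a continuous function bounded by $C(m+L+1+|\omega|)$. Dominated convergence proves the density claim.

Fix $\epsilon>0$. By Lemma 7, there is a compact set $\mathcal K$ that contains $n^{1/2}z_n$ with probability at least $1-\epsilon$. Choose finitely many directions $\delta_j$ of the above kind whose images form an $\epsilon$-net of $\Pi\mathcal K$. For large $n$, each $\xi_0+n^{-1/2}\delta_j$ belongs to $\Xi$. Comparing $\hat\xi_n$ with these points, Lemma 6 gives, on the event $n^{1/2}z_n\in\mathcal K$,
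$$nD_n(\hat\xi_n)^2\le n\|z_n-\Pi z_n\|^2+\epsilon^2+o_P(1).$$
On the other hand, (15) and Lemma 6 give
$$nD_n(\hat\xi_n)^2=n\|z_n-\Pi z_n\|^2+n\|\Pi z_n-\dot\Lambda\hat\delta\|^2+o_P(1).$$
As $\epsilon$ is arbitrary, $\dot\Lambda\hat\delta=\Pi z_n+o_P(n^{-1/2})$. Applying $\ell$ yields
$$\hat\gamma_n-\gamma_0=\frac1n\sum_{s=1}^n\ell\Pi d_s+o_P(n^{-1/2}).\tag{16}$$
This proves asymptotic normality, with
$$\Sigma=E\{(\ell\Pi d_0)(\ell\Pi d_0)'\}.\tag{17}$$

Suppose that $x'\Sigma x=0$. By Lemma 7, for clean data,
$$|x'\ell\Pi(Q_n-P_0)Z|\le C/n\quad\text{a.s.}$$
The left side is continuous in $(y_1,\dots,y_n)$. Given the earlier innovations, this vector is a homeomorphic image of $(a_1,\dots,a_n)$, so its support is $\mathbb R^n$. The inequality therefore holds for every sample.

Apply it to samples from $P_{(\gamma,F_0)}$ and let $n\to\infty$. We obtain $x'\ell\Pi\{\Lambda(\gamma,F_0)-\Lambda(\xi_0)\}=0$ for all $\gamma$ near $\gamma_0$. Differentiating gives $x'\dot\gamma=0$ for every $\dot\gamma$, so $x=0$. $\square$

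**Proof of Theorem 4.** (ii) By Lemma 7, $D_n^*\le D_n(\xi_0)=o(n^{-1/4})$ a.s. The proof of Theorem 2 shows that $D_n(\xi_n)\to0$ along a subsequence forces $\xi_n\to\xi_0$ along it. Since $(\phi_0,\theta_0)\ne0$, we have $\liminf D_n^0>0$. Thus $\tilde\beta_n=\hat\beta_n$ eventually, and Theorems 2 and 3 apply.

(i) If the process is white noise, its law is $P_\xi$ for some $\xi\in\Xi$ with $(\phi,\theta)=0$. Lemma 7 gives $D_n^0=o(n^{-1/4})$ a.s., so $\hat\beta_M$ is eventually chosen.

Otherwise, let $P$ be the law of the ARMA process, so that $Q_n\to P$ a.s. Suppose that $\liminf D_n^*=0$. The argument for Theorem 2 and Lemma 1(i) give $P=P_\xi$ for some $\xi\in\Xi$. Under $P_\xi$ the difference $y_t-a_t$ is bounded, so there is a constant $x$ such that
$$P(|y_t|\le x\mid y_{t-1},y_{t-2},\dots)\ge1/2\quad\text{a.s.}$$
Under an invertible ARMA model, however, the conditional law of $y_t$ is the innovation law shifted by $\mu+\sum_j\lambda_ja_{t-j}$. This shift is unbounded, because some $\lambda_j$ is nonzero and the innovations are unbounded. This contradiction shows that $\liminf D_n^*>0$, so again $\hat\beta_M$ is eventually chosen. $\square$
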